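\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\eps}{\varepsilon}
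\newcommand{\vt}{\vartheta}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\en}[1]{|\!|\!| #1 |\!|\!|}

\begin{document}

\title{On heat-conducting inelastic solids with thermal expansion,\\ temperature-dependent viscosity and bounded heat capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equations of small-strain thermo-visco-plasticity with inertia and thermal expansion have a global weak solution for all data of finite energy and entropy, in every dimension $d\ge2$. The thermal stress is linear in the temperature, and both the heat capacity and the heat conductivity may be constant. The viscosity tensor may depend on the temperature, the stored energy need not be convex, and the flow rule may be rate-independent or of Norton--Hoff type. The solution satisfies the momentum equation without a defect measure, the flow rule pointwise, and the entropy and total energy inequalities. The proof has two main steps. We test the entropy balance with the heat potential of the temperature, which gives an $L\ln L$ bound even when the viscosity is merely measurable. We then show that the strain rates converge strongly in $L^1$, although the velocity is not an admissible test function in the limit.
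\end{abstract}

\noindent\textbf{Keywords:} thermo-visco-plasticity, nonconvex thermoviscoelasticity, temperature-dependent viscosity, entropy inequality, weak solution, large data

\section{Introduction}

This paper establishes the existence of global weak solutions, for data of any size, to the equations of a heat-conducting solid that is viscous, expands when heated, and may deform inelastically. A representative member of the class that we treat is
\begin{subequations}\label{model}
\begin{align}
\partial_t\bv&=\Div\big(\nu(\theta)\E(\bv)+\Sb-\theta\mathbb I\big),\qquad \bv=\partial_t\bu,\\
\Sb&=\mathcal C(\E(\bu)-\mathbb P),\qquad \partial_t\mathbb P\in N_{\Y_0}(\Sb),\\
\partial_t\theta-\Delta\theta&=\nu(\theta)|\E(\bv)|^2+\Sb:\partial_t\mathbb P-\theta\Div\bv .
\end{align}
\end{subequations}
Here $\bu$ is the displacement, $\E$ the symmetric gradient, $\mathbb P$ the plastic strain, $\theta>0$ the temperature, $\mathcal C$ the elasticity tensor, and $N_{\Y_0}$ the normal cone to the convex elastic domain $\Y_0$. The viscosity $\nu$ is any continuous function lying between two positive constants. The general system of Section~\ref{s2} also allows anisotropy, hardening, creep and multi-well stored energies.

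The laws of thermodynamics bound $\theta$ in $L^\infty(0,T;L^1)$, and they bound $|\nabla\ln\theta|^2$ and $|\E(\bv)|^2/\theta$ in $L^1$. This leaves two difficulties. First, the temperature, which acts as a pressure, might concentrate. Second, $\E(\bv)$ is not known to be square integrable. The velocity is therefore not an admissible test function, and the usual monotonicity argument cannot identify a nonlinear stress law.

In one space dimension, large-data theory goes back to \cite{Da,DH}. In higher dimensions the two difficulties have mostly been avoided by assumptions that improve the integrability of the thermal stress. The heat capacity or the viscosity is assumed to grow in \cite{BR,Ro1,Ro2}, the conductivity is assumed to grow in \cite{Rs}, and the thermal stress is sublinear in the temperature, or in the thermal energy, in \cite{BG,CO}. Without such assumptions, solutions in which the thermal stress is only a measure were constructed in \cite{CMT} for inviscid linear elasticity and in \cite{COW} for a flow rule of Mr\'oz type.

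The two closest results are recent. Winkler \cite{Wi} considers linear elasticity and a constant viscosity tensor. He constructs global generalized solutions whose momentum equation contains a defect measure, and he removes this measure if $d=2$ or if the heat capacity tends to infinity with $\theta$. Ma and Guo \cite{MG} admit a temperature-dependent viscosity, but for a scalar analogue of the system and for a thermal stress of order $\theta^\alpha$ with $\alpha<\frac{d+2}{2d}$. We know of no three-dimensional existence result with the linear thermal stress and bounded heat capacity and conductivity that covers a temperature-dependent viscosity, or a nonconvex stored energy, or plasticity. Theorem~\ref{main} covers all three at once. The price is that the thermal expansion tensor must be invertible.

Our notion of solution follows the work of Bul\'{\i}\v{c}ek, M\'alek, Pr\r{u}\v{s}a and S\"uli \cite{BMPS} on heat-conducting viscoelastic fluids; see also \cite{FM,FN}. They replace the heat equation by the balances of total energy and entropy. They regularise the model so that $1/\theta$ is an admissible test function, and, like us, they recover an integrable pressure from the momentum equation through an auxiliary elliptic problem. In \eqref{model} the pressure \emph{is} the temperature, so the pressure estimate and the entropy balance can be combined. The first shows that the heat potential of $\theta$ has finite energy. The second, tested with this potential, bounds $\theta\ln\theta$.

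Two further arguments are needed for the materials considered here. A viscous stress with variable coefficients is only an $L^1$ function, and derivatives cannot be moved from it to the test function. We dominate it pointwise by a small multiple of the temperature plus the entropy production, and absorb it by means of Pierre's description of parabolic capacity \cite{Pi}. To identify the nonlinear stress, we freeze the viscosity locally and use a weak-type $(1,1)$ estimate. This makes it possible to propagate compactness of the stress in $L^{3/2}$. Such propagation is known in $L^2$ for isothermal viscoelasticity \cite{FD}, and weak-type estimates are used for a related purpose in \cite{DR}.

Section~\ref{s2} introduces the model and Section~\ref{s3} states the theorem. The approximation scheme is described in Section~\ref{s4}, and the proof is given in Section~\ref{s5}.

\section{Governing equations and their thermodynamic basis}\label{s2}

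\subsection{Governing equations}

Let the density be one, and let $\mathbf z\in\R^m$ be an internal variable. We start from the Helmholtz free energy
\[
\psi=\psi_0(\theta)+\Phi(\E(\bu))+\tfrac12|\bs|^2-\theta\,\B:\E(\bu),\qquad \bs:=L\E(\bu)-\mathbf z ,
\]
where $L:\R^{d\times d}_{\rm sym}\to\R^m$ is linear and $\B$ is the thermal expansion tensor. The heat capacity is $c(\theta)=-\theta\psi_0''(\theta)$, and we put
\[
e(\theta):=\int_0^\theta c(r)\dd r,\qquad \eta(\theta):=\int_1^\theta\frac{c(r)}{r}\dd r .
\]
Up to constants, the internal energy is $e(\theta)+\Phi(\E(\bu))+\frac12|\bs|^2$ and the entropy is $\eta(\theta)+\B:\E(\bu)$.

We assume Fourier's law and a Kelvin--Voigt viscous stress. The rate $\partial_t\mathbf z$ is the sum of a creep rate $\bG(\theta,\bs)$ and a plastic rate $\bpi$ normal to a convex set $\Y$. With $\bv=\partial_t\bu$, the resulting system is
\begin{subequations}\label{sys}
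\begin{align}
\partial_t\bv-\Div\Tb&=\bff,\label{mom}\\
\partial_t\bs+\bG(\theta,\bs)+\bpi&=L\E(\bv),\qquad \bs\in\Y,\quad\bpi\in N_\Y(\bs),\label{flow}\\
\partial_te(\theta)-\Div(\K(x,\theta)\nabla\theta)&=\xi-\theta\,\B:\E(\bv).\label{heat}
\end{align}
\end{subequations}
The stress and the heat production are
\begin{align}
\Tb&:=\V(x,\theta)\E(\bv)+\Sb-\theta\B,\qquad \Sb:=\Phi'(\E(\bu))+L^{\rm T}\bs,\label{stress}\\
\xi&:=\V(x,\theta)\E(\bv):\E(\bv)+(\bG(\theta,\bs)+\bpi)\cdot\bs+g,\label{xi}
\end{align}
where $\bff$ is a body force and $g\ge0$ a heat source. Under the assumptions below, each summand of $\xi$ is nonnegative. Dividing \eqref{heat} by $\theta$ gives the entropy balance
\begin{equation}\label{entformal}
\partial_t\eta(\theta)+\Div(\B\bv-\K\nabla\ln\theta)=\K\nabla\ln\theta\cdot\nabla\ln\theta+\frac{\xi}{\theta}\ge0 .
\end{equation}

\subsection{Initial and boundary conditions}

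The body occupies a bounded connected domain $\Omega\subset\R^d$. It is clamped and thermally insulated:
\begin{equation}\label{bc}
\bu=\mathbf 0,\quad \K\nabla\theta\cdot\mathbf n=0\quad\text{on }(0,T)\times\partial\Omega,\qquad (\bu,\bv,\bs,\theta)(0)=(\bu_0,\bv_0,\bs_0,\theta_0).
\end{equation}
For smooth solutions, the total energy
\[
\mathcal E:=\int_\Omega\Big(\tfrac12|\bv|^2+\Phi(\E(\bu))+\tfrac12|\bs|^2+e(\theta)\Big)
\]
then changes only through $\bff$ and $g$. We write $\mathcal E_0$ for its value on the initial data.

\subsection{Assumptions on the material functions}

Let $0<C_1\le C_2$ be constants.
\begin{itemize}
\item[\textbf{(A1)}] The function $c:(0,\infty)\to(0,C_2]$ is continuous, and $c\ge C_1$ on $[1,\infty)$.
\item[\textbf{(A2)}] $\V(x,\theta)$ and $\K(x,\theta)$ are symmetric linear maps on $\R^{d\times d}_{\rm sym}$ and $\R^d$, respectively. They are measurable in $x$, continuous in $\theta>0$, and have eigenvalues in $[C_1,C_2]$.
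\item[\textbf{(A3)}] The matrix $\B$ is constant, symmetric and invertible. The function $\Phi\in\mathcal C^1(\R^{d\times d}_{\rm sym})$ is nonnegative, and $\Phi'$ is Lipschitz continuous.
\item[\textbf{(A4)}] The set $\Y\subset\R^m$ is closed and convex, and $\mathbf0\in\Y$. The map $\bG:(0,\infty)\times\R^m\to\R^m$ is continuous, is bounded on $(0,\infty)\times\{|\bs|\le R\}$ for every $R$, and satisfies
\[
\bG(\theta,\bs)\cdot\bs\ge0,\qquad(\bG(\theta,\bs_1)-\bG(\theta,\bs_2))\cdot(\bs_1-\bs_2)\ge-C_2|\bs_1-\bs_2|^2 .
\]
\end{itemize}
Assumption \textbf{(A1)} admits a constant heat capacity as well as Debye's law. From \textbf{(A1)} and \textbf{(A3)} we get, with $a_+=\max\{a,0\}$,
\begin{equation}\label{elem}
\theta\le 1+\frac{e(\theta)}{C_1},\qquad C_1(\ln\theta)_+\le\eta(\theta)_+\le C\sqrt\theta,\qquad |\Phi'|^2\le C\Phi .
\end{equation}
The last bound holds for every nonnegative function with a Lipschitz gradient.

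The choice $L=0$, $\bs_0=\mathbf 0$ gives thermoviscoelasticity with a possibly nonconvex stored energy. System \eqref{model} corresponds to $\Phi=0$, $\bG=\mathbf0$, $L=\mathcal C^{1/2}$, $\mathbf z=\mathcal C^{1/2}\mathbb P$ and $\Y=\mathcal C^{-1/2}\Y_0$. Linear kinematic hardening is included by adding the back stress as a further component of $\bs$. With $\Y=\R^m$ one obtains the Norton--Hoff law $\partial_t\mathbb P=a(\theta)|\dev\Sb|^{r-1}\dev\Sb$, for any $r>0$ and any bounded continuous $a\ge0$. Perzyna's law with a temperature-dependent yield stress is obtained in the same way.

We end the section with the properties of the flow rule at a single material point. The argument for the last assertion is due to Krej\v{c}\'{\i} \cite{Kr}.

\begin{Lemma}\label{L:ode}
Let $\bs(0)\in\Y$, $\bF\in L^1(0,T)^m$, and let $\theta:(0,T)\to(0,\infty)$ be measurable. There is a unique $\bs\in W^{1,1}(0,T)^m$ with this initial value and with values in $\Y$ such that $\bpi:=\bF-\bG(\theta,\bs)-\bs'\in N_\Y(\bs)$ a.e. It satisfies
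\begin{equation}\label{ode1}
|\bs(t)|\le|\bs(0)|+\int_0^t|\bF| ,
\end{equation}
and any two solutions satisfy
\begin{equation}\label{ode2}
|\bs_1-\bs_2|(t)\le \mathrm e^{C_2T}\Big(|\bs_1-\bs_2|(0)+\int_0^t\big(|\bF_1-\bF_2|+|\bG(\theta_1,\bs_2)-\bG(\theta_2,\bs_2)|\big)\Big).
\end{equation}
If $\bs_j(0)\to\bs(0)$, $\bF_j\to\bF$ in $L^1$ and $\theta_j\to\theta$ in measure, then $\bs_j\to\bs$ uniformly, and $\bG(\theta_j,\bs_j)\to\bG(\theta,\bs)$ and $\bpi_j\to\bpi$ in $L^1$.
\end{Lemma}

\begin{proof}
To obtain \eqref{ode1}, multiply the equation by $\bs$ and use $(\bG+\bpi)\cdot\bs\ge0$. To obtain \eqref{ode2}, multiply the difference of two equations by $\bs_1-\bs_2$ and use \textbf{(A4)} and the monotonicity of $N_\Y$. Uniqueness follows.

Since $\bpi(t)\cdot(\bs(t')-\bs(t))\le0$ for all $t'$, we have $\bpi\cdot\bs'=0$ a.e. With $\tilde\bF:=\bF-\bG(\theta,\bs)=\bpi+\bs'$, this gives
\begin{equation}\label{orth}
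|\bs'|,|\bpi|\le|\tilde\bF|,\qquad|2\bpi-\tilde\bF|=|\tilde\bF| .
\end{equation}

For $\bG=\mathbf0$, existence for every $\bF\in L^1$ is the classical theorem on the stop operator \cite[Chapter I]{Kr}. In general, let $P$ be the projection onto the ball of radius $|\bs(0)|+\|\bF\|_1$. Map $\hat\bs\in\mathcal C([0,T])^m$ to the solution of the problem without creep and with the forcing $\bF-\bG(\theta,P\hat\bs)$. This map is continuous by \eqref{ode2} and has a precompact range by \eqref{orth}, so it has a fixed point $\bs$. Since $\bG(\theta,P\bs)\cdot\bs\ge0$, the bound \eqref{ode1} holds, and hence $P\bs=\bs$.

For the last assertion, \eqref{ode2} and dominated convergence give $\bs_j\to\bs$ uniformly, and then $\tilde\bF_j\to\tilde\bF$ in $L^1$. By \eqref{orth} the $\bpi_j$ are equi-integrable, so they converge to $\bpi$ weakly in $L^1$. Thus $\ba_j:=2\bpi_j-\tilde\bF_j\rightharpoonup\ba:=2\bpi-\tilde\bF$, while $|\ba_j|\to|\ba|$ in $L^1$. Put $b_j:=|\ba_j|-\ba_j\cdot\ba/|\ba|\ge0$, where $\mathbf0/0:=\mathbf0$. Then $\int b_j\to0$, and therefore $|\ba_j-\ba|^2=(|\ba_j|-|\ba|)^2+2|\ba|b_j\to0$ in measure. Vitali's theorem completes the proof.
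\end{proof}

\section{Function spaces and the main result}\label{s3}

\subsection{Notation}

We write $Q_t:=(0,t)\times\Omega$, $Q:=Q_T$ and $H:=W^{1,2}(\Omega)$. The norm of $L^r(\Omega)$ is $\|\cdot\|_r$, and $\overline\varphi$ is the mean of $\varphi$ over $\Omega$. We omit the Lebesgue measure in integrals, the target space in function spaces, and the argument $x$ in $\V$ and $\K$.

Let $\mathcal B$ be the set of nonnegative nonincreasing functions $\beta\in\mathcal C^1((0,\infty))$ for which $\theta\beta(\theta)$ and $\theta^2\beta'(\theta)$ are bounded. For $\beta\in\mathcal B$ put $\eta_\beta(\theta):=\int_1^\theta c\beta\dd r$. Then $|\eta_\beta|\le C(\beta)|\eta|$, and $\beta(\theta)=1/\theta$ gives $\eta_\beta=\eta$.

\subsection{Statement of the main theorem}

\begin{Theorem}\label{main}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded $\mathcal C^{1,1}$ domain, let $T>0$, and assume \textbf{(A1)}--\textbf{(A4)}. Let $\bff\in L^2(Q)$, $0\le g\in L^1(Q)$, and
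\[
\bu_0\in W^{1,2}_0(\Omega),\quad\bv_0,\bs_0\in L^2(\Omega),\quad\theta_0,\eta(\theta_0)\in L^1(\Omega),\qquad \bs_0\in\Y\text{ and }\theta_0>0\text{ a.e.}
\]
Then \eqref{sys}--\eqref{bc} has a weak solution $(\bu,\bs,\theta)$ in the following sense. We have $\theta>0$ a.e., $\bu(0)=\bu_0$ and, with $\bv:=\partial_t\bu$,
\begin{gather}
\bu,\bv,\bs,\Sb\in L^\infty(0,T;L^2(\Omega)),\qquad\theta,\eta(\theta)\in L^\infty(0,T;L^1(\Omega)),\label{reg1}\\
\ln\theta\in L^2(0,T;H),\qquad\E(\bv),\ \xi/\theta,\ \Tb\in L^1(Q).\label{reg2}
\end{gather}
\begin{itemize}
\item[(i)] The velocity vanishes on the boundary: $\int_Q\E(\bv):\Psi=-\int_Q\bv\cdot\Div\Psi$ for all symmetric $\Psi\in\mathcal C^1(\overline Q)$.
\item[(ii)] For all $\bw\in\mathcal C^1(\overline Q)$ that vanish on $(0,T)\times\partial\Omega$ and at $t=T$,
\begin{equation}\label{wmom}
\int_Q\big(-\bv\cdot\partial_t\bw+\Tb:\E(\bw)\big)=\int_\Omega\bv_0\cdot\bw(0)+\int_Q\bff\cdot\bw ,
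\end{equation}
with $\Tb$ given by \eqref{stress}.
\item[(iii)] For a.e.\ $x$, the function $\bs(\cdot,x)$ belongs to $W^{1,1}(0,T)$, starts from $\bs_0(x)$, and satisfies \eqref{flow} for a.e.\ $t$.
\item[(iv)] For all $\beta\in\mathcal B$ and all nonnegative $\varphi\in\mathcal C^1(\overline Q)$ with $\varphi(T)=0$,
\begin{multline}\label{went}
-\int_Q\eta_\beta(\theta)\partial_t\varphi-\int_\Omega\eta_\beta(\theta_0)\varphi(0)+\int_Q\theta\beta(\theta)\big(\K\nabla\ln\theta\cdot\nabla\varphi+\B:\E(\bv)\,\varphi\big)\\
\ge\int_Q\big(\theta^2|\beta'(\theta)|\,\K\nabla\ln\theta\cdot\nabla\ln\theta+\beta(\theta)\xi\big)\varphi .
\end{multline}
\item[(v)] For a.e.\ $t\in(0,T)$,
\begin{equation}\label{wen}
\mathcal E(t)\le\mathcal E_0+\int_{Q_t}(\bff\cdot\bv+g).
\end{equation}
\end{itemize}
In addition,
\begin{equation}\label{LlogL}
\int_Qt^2(T-t)^2\,\theta(\ln\theta)_+<\infty .
\end{equation}
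\end{Theorem}

\begin{Remark}
For $\beta(\theta)=1/\theta$, \eqref{went} is the entropy inequality associated with \eqref{entformal}. The functions $\beta$ that vanish for large $\theta$ give renormalised inequalities of the type used in \cite{Wi}.

No information is lost for regular solutions. Suppose that a weak solution is smooth on $\overline Q$, with $\theta>0$ and $\theta(0)=\theta_0$. For $\beta=1/\theta$, the difference of the two sides of \eqref{went} is a nonnegative measure $\lambda$. Test with $\theta$ and add the mechanical energy balance. The result is \eqref{wen} as an equality, with $\int\theta\dd\lambda$ added on the right. Hence $\lambda=0$, and \eqref{heat} holds together with its boundary condition.
\end{Remark}

\section{Outline of the proof of Theorem \ref{main}}\label{s4}

\subsection{The approximate problem}

The pressure estimate uses test functions that do not lie in a Galerkin space. We therefore truncate the coupling terms and solve the resulting equations exactly. For $n\in\mathbb N$ let
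\[
\eps:=n^{-1/(d+2)},\qquad\vt:=\min\{\theta,n\},\qquad\theta_0^n:=\max\{1/n,\min\{\theta_0,n\}\}.
\]
We look for
\[
\bv\in L^2(0,T;W^{1,2}_0(\Omega))\cap W^{1,2}(0,T;W^{-1,2}(\Omega)),\qquad e(\theta)\in L^2(0,T;H)\cap W^{1,2}(0,T;H^*),
\]
with $\theta\ge1/n$, $\bv(0)=\bv_0$ and $\theta(0)=\theta_0^n$, such that
\begin{align}
\langle\partial_t\bv,\bw\rangle+\int_\Omega\big(\eps\E(\bv)+\V(\theta)\E(\bv)+\Sb-\vt\B\big):\E(\bw)&=\int_\Omega\bff\cdot\bw,\label{amom}\\
\langle\partial_te(\theta),\varphi\rangle+\int_\Omega\K(\theta)\nabla\theta\cdot\nabla\varphi&=\int_\Omega\Big(\min\{\xi,n\}+\frac{|\B||\E(\bv)|}{n}-\vt\,\B:\E(\bv)\Big)\varphi\label{aheat}
\end{align}
for all $\bw\in W^{1,2}_0(\Omega)$, all $\varphi\in H$ and a.e.\ $t$.

Here $\bu=\bu_0+\int_0^t\bv$. The pair $(\bs,\bpi)$ is given at a.e.\ $x$ by Lemma~\ref{L:ode} with $\bF=L\E(\bv)$ and $\bs(0)=\bs_0$; it is measurable in $x$ by the continuity statement of that lemma. The quantities $\Sb=\Sb[\theta,\bv]$ and $\xi$ are defined by \eqref{stress} and \eqref{xi}. By \eqref{ode1}, \eqref{ode2} and \textbf{(A3)},
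\begin{gather}
\sup_t|\bs(t,x)|\le|\bs_0(x)|+C\int_0^T|\E(\bv)|\dd t,\label{ssup}\\
\big|\Sb[\theta_1,\bv_1]-\Sb[\theta_2,\bv_2]\big|(t,x)\le C\int_0^t\big(|\E(\bv_1-\bv_2)|+|\bG(\theta_1,\bs_2)-\bG(\theta_2,\bs_2)|\big)\dd t'.\label{Slip}
\end{gather}

The source $|\B||\E(\bv)|/n$ in \eqref{aheat} keeps the temperature above $1/n$. The artificial viscosity $\eps$ tends to zero slowly enough to control the error that the truncation of $\theta$ causes in the entropy balance.

\subsection{The limiting procedure}

There is a single limit, $n\to\infty$. Section~\ref{s51} solves the approximate problem, and Section~\ref{s52} derives the energy and entropy bounds. In Section~\ref{s53} we prove that the temperatures and the strain rates are equi-integrable. Section~\ref{s54} extracts limits, and Section~\ref{s55} shows that the stresses and the strain rates converge strongly. The equations are recovered in Section~\ref{s56}.

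\section{Proof of Theorem \ref{main}}\label{s5}

The letter $C$ denotes constants that depend on the data but not on $n$. Dependence on $n$ is written $C(n)$.

\subsection{Existence of approximate solutions}\label{s51}

Fix $n$. Given $\hat\theta\in L^2(Q)$, put $\theta^\sharp:=\max\{\hat\theta,1/n\}$, and consider \eqref{amom} and the flow rule with $\theta^\sharp$ in place of $\theta$.

If we insert $\Sb[\theta^\sharp,\hat\bv]$ for a given $\hat\bv\in L^2(0,T;W^{1,2}_0(\Omega))$, we obtain a linear parabolic system for $\bv$, which is coercive by Korn's inequality. By \eqref{Slip}, two of its solutions satisfy
\[
\|\E(\bv_1-\bv_2)\|^2_{L^2(Q_t)}\le C\int_0^t\|\E(\hat\bv_1-\hat\bv_2)\|^2_{L^2(Q_{t'})}\dd t' .
\]
Some iterate of $\hat\bv\mapsto\bv$ is therefore a contraction, and the mechanical problem has a unique solution $\bv$. The flow rule gives
\begin{equation}\label{power}
\Sb:\E(\bv)=\partial_t\big(\Phi(\E(\bu))+\tfrac12|\bs|^2\big)+(\bG+\bpi)\cdot\bs .
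\end{equation}
Testing with $\bv$ thus shows that $\xi\in L^1(Q)$ and that $\|\E(\bv)\|_{L^2(Q)}\le C(n)$, independently of $\hat\theta$.

Let $r\in L^2(Q)$ be the bracket on the right of \eqref{aheat}, evaluated on $\theta^\sharp$ and $\bv$. Solve the linear Neumann problem
\[
\partial_t\mathsf e-\Div\big(c(\theta^\sharp)^{-1}\K(\theta^\sharp)\nabla\mathsf e\big)=r,\qquad\mathsf e(0)=e(\theta^n_0).
\]
It is uniformly parabolic because $\inf_{[1/n,\infty)}c>0$. Let $e_n$ be the $\mathcal C^1$ function on $\R$ that equals $e$ on $[1/n,\infty)$ and is affine below $1/n$. It is bi-Lipschitz, and we set $\theta:=e_n^{-1}(\mathsf e)$. By the Aubin--Lions lemma, the map $\hat\theta\mapsto\theta$ has a precompact range in $L^2(Q)$.

This map is also continuous. Let $\hat\theta_j\to\hat\theta$ in $L^2(Q)$ and, along a subsequence, a.e. Then $(\V(\theta_j^\sharp)-\V(\theta^\sharp))\E(\bv)\to0$ in $L^2(Q)$. By Lemma~\ref{L:ode}, \eqref{ssup} and dominated convergence, also $\Sb[\theta^\sharp_j,\bv]\to\Sb[\theta^\sharp,\bv]$ in $L^2(Q)$. Test the difference of the momentum equations with $\bv_j-\bv$, and apply \eqref{Slip} to $\Sb[\theta_j^\sharp,\bv_j]-\Sb[\theta_j^\sharp,\bv]$. Gronwall's lemma gives $\E(\bv_j)\to\E(\bv)$ in $L^2(Q)$. Along a further subsequence, Lemma~\ref{L:ode} yields $\xi_j\to\xi$ in measure. Hence $r_j\to r$ and $\theta_j\to\theta$ in $L^2(Q)$.

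Schauder's theorem provides a fixed point. On $\{\theta<1/n\}$ we have $\min\{\theta^\sharp,n\}=1/n$, so $r\ge0$ there. Testing with $\min\{\mathsf e-e(1/n),0\}$ gives $\theta\ge1/n$. Thus $\theta^\sharp=\theta$, and the approximate problem is solved. We drop the index $n$ from its solution until Section~\ref{s54}.

\subsection{Energy and entropy estimates}\label{s52}

\subsubsection*{Energy}

Take $\bw=\bv$ in \eqref{amom} and $\varphi=1$ in \eqref{aheat}, add, and use \eqref{power}. The coupling terms cancel, and we obtain
\[
\mathcal E(t)+\int_{Q_t}\big(\eps|\E(\bv)|^2+(\xi-n)_+\big)=\mathcal E(0)+\int_{Q_t}\Big(\bff\cdot\bv+g+\frac{|\B||\E(\bv)|}{n}\Big).
\]
We have $\mathcal E(0)\to\mathcal E_0$ and $n^2\eps\to\infty$. Young's inequality therefore gives, uniformly in $t$,
\begin{equation}\label{aen}
\mathcal E(t)+\int_{Q_t}\Big(\frac\eps2|\E(\bv)|^2+(\xi-n)_+\Big)\le\mathcal E_0+\int_{Q_t}(\bff\cdot\bv+g)+o(1).
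\end{equation}
By Gronwall's lemma and \eqref{elem},
\begin{equation}\label{E1}
\sup_t\big(\|\bv\|_2+\|\bs\|_2+\|\Sb\|_2+\|\theta\|_1\big)+\int_Q\big(\eps|\E(\bv)|^2+(\xi-n)_+\big)\le C .
\end{equation}
In particular, $|\{\theta>n\}|\le C/n$.

Define
\[
h:=\frac{\min\{\xi,n\}}{\theta}\in L^\infty(Q),\qquad A:=\{\xi>2n\}\cup\{\theta>n\}.
\]
Note that $C_1|\E(\bv)|^2\le\xi$. On $A$ we have $\xi\le2(\xi-n)_++2n\mathbf 1_{\{\theta>n\}}$, and outside $A$ we have $\xi\le2\min\{\xi,n\}=2\vt h$. Hence
\begin{equation}\label{split}
\int_A|\E(\bv)|^2\le C,\qquad|\E(\bv)|^2\le C\vt h\quad\text{a.e.\ in }Q\setminus A .
\end{equation}

\subsubsection*{Entropy}

Every $\beta\in\mathcal B$ is bounded and Lipschitz on $[1/n,\infty)$, so $\beta(\theta)\varphi$ is admissible in \eqref{aheat} for $\varphi\in\mathcal C^1(\overline Q)$. If $\varphi(T)=0$, the chain rule gives
\begin{multline}\label{aren}
-\int_Q\eta_\beta(\theta)\partial_t\varphi-\int_\Omega\eta_\beta(\theta^n_0)\varphi(0)+\int_Q\beta(\theta)\big(\theta\,\K\nabla\ln\theta\cdot\nabla\varphi+\vt\,\B:\E(\bv)\,\varphi\big)\\
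=\int_Q\Big(\theta^2|\beta'(\theta)|\,\K\nabla\ln\theta\cdot\nabla\ln\theta+\beta(\theta)\Big(\min\{\xi,n\}+\frac{|\B||\E(\bv)|}n\Big)\Big)\varphi .
\end{multline}
Take $\beta=1/\theta$ and write $\eta$ for $\eta(\theta)$. Since $\B:\E(\bv)=\Div(\B\bv)$ and $\bv$ vanishes on $\partial\Omega$, we find that
\begin{equation}\label{aent}
\partial_t\eta+\Div\bj=\zeta+\ell
\end{equation}
holds weakly with no flux through $\partial\Omega$, where
\[
\bj:=\B\bv-\K\nabla\ln\theta,\qquad\ell:=\Big(1-\frac\vt\theta\Big)\B:\E(\bv),\qquad\zeta\ge C_1|\nabla\ln\theta|^2+h .
\]
Let $p:=2(d+2)/d$, so that $1/p'-1/2=1/(d+2)$. The function $\ell$ vanishes outside $\{\theta>n\}$. By H\"older's inequality and \eqref{E1},
\begin{equation}\label{ell}
\|\ell\|_{L^{p'}(Q)}\le C\|\E(\bv)\|_{L^2(Q)}\,n^{-1/(d+2)}\le C\eps^{1/2}.
\end{equation}

Integrate \eqref{aent} over $Q_t$, and use \eqref{elem}, \eqref{E1} and $|\eta(\theta_0^n)|\le|\eta(\theta_0)|$. This bounds $\sup_t\|\eta\|_1$ and $\int_Q\zeta$. Because $\nabla\eta=c(\theta)\nabla\ln\theta$ and $c\le C_2$, we arrive at
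\begin{equation}\label{E2}
\sup_t\|\eta\|_1+\int_Q\zeta+\|\eta\|_{L^2(0,T;H)}+\|\bj\|_{L^2(Q)}\le C .
\end{equation}

It remains to bound $\ln\theta$ itself, since $c$ may degenerate at zero. As $\theta_0>0$ a.e.\ and $\eta$ is strictly increasing, there are $\theta_*,\gamma_*>0$ with $\int_\Omega\eta(\theta_0)\ge|\Omega|\eta(\theta_*)+2\gamma_*$. By \eqref{aent} and \eqref{ell}, for large $n$ and all $t$,
\[
\gamma_*\le\int_\Omega\big(\eta(\theta(t))-\eta(\theta_*)\big)_+\le C\,|\{\theta(t)>\theta_*\}|^{1/2},
\]
where the second inequality uses \eqref{elem} and \eqref{E1}. So $(\ln\theta_*-\ln\theta(t))_+$ vanishes on a set whose measure is bounded below. Poincar\'e's inequality and \eqref{elem} give, for large $n$,
\begin{equation}\label{E3}
\|\ln\theta\|_{L^2(0,T;H)}\le C .
\end{equation}

\subsection{Equi-integrability of the temperature}\label{s53}

For $\varphi\in W^{1,2}(Q)$ we use the two norms
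\[
\|\varphi\|_*:=\|\varphi\|_{L^2(0,T;H)}+\|\partial_t\varphi\|_{L^2(0,T;H^*)},\qquad\en\varphi:=\sup_t\|\varphi(t)\|_2+\|\nabla\varphi\|_{L^2(Q)} .
\]
The standard parabolic embeddings give $\|\varphi\|_{L^p(Q)}\le C\en\varphi\le C\|\varphi\|_*$. For a nonnegative $\mu\in L^2(Q)$ define
\[
\N(\mu):=\sup\Big\{\int_Q\mu\varphi:\ \varphi\in W^{1,2}(Q),\ \varphi\ge0,\ \|\varphi\|_*\le1\Big\}<\infty .
\]
The \emph{heat potential} $\mathcal P\rho\in W^{1,2}(Q)$ of $\rho\in L^2(Q)$ is the solution $W$ of $\partial_tW-\Delta W=\rho$ with $W(0)=0$ and the homogeneous Neumann condition.

The norm $\|\cdot\|_*$ of $|\varphi|$ is not controlled by that of $\varphi$. The next lemma is a substitute for this. Its proof adds a forward and a backward potential, a device from the theory of parabolic capacity \cite{Pi}.

\begin{Lemma}\label{L:pot}
Let $\mu\in L^2(Q)$ be nonnegative. If $|\rho|\le\mu$, then $\en{\mathcal P\rho}\le C\N(\mu)$. Moreover,
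\begin{equation}\label{solid}
\int_Q\mu|\varphi|\le C\N(\mu)\|\varphi\|_*\qquad\text{for all }\varphi\in W^{1,2}(Q).
\end{equation}
\end{Lemma}

\begin{proof}
Let $U:=\mathcal P\mu$ and $W:=\mathcal P\rho$. The comparison principle gives $|W|\le U$, and the energy identity then gives
\begin{equation}\label{potE}
\en W^2+\en U^2\le C\int_Q\mu U .
\end{equation}
Let $U^*\ge0$ solve $-\partial_tU^*-\Delta U^*=\mu$ with $U^*(T)=0$ and the Neumann condition. The sum $Y:=U+U^*\ge U$ solves
\[
-\partial_tY-\Delta Y=-2\Delta U,\qquad Y(T)=U(T).
\]
The function $\mu$ no longer appears here, so the energy estimate for this problem yields $\|Y\|_*\le C\en U$. Therefore
\[
\int_Q\mu U\le\int_Q\mu Y\le C\N(\mu)\en U .
\]
Together with \eqref{potE}, this gives first $\en U\le C\N(\mu)$ and then $\en W\le C\N(\mu)$.

To prove \eqref{solid}, take $\rho:=\mu\operatorname{sign}\varphi$. Then
\[
\int_Q\mu|\varphi|=\int_\Omega W(T)\varphi(T)-\int_QW\partial_t\varphi+\int_Q\nabla W\cdot\nabla\varphi\le C\en W\,\|\varphi\|_* .\qedhere
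\]
\end{proof}

We also need test functions for the pressure estimate. We use the following result of \cite{AG}. In a bounded $\mathcal C^{1,1}$ domain, for $\bF\in L^2(\Omega)$ and $\varphi\in H$, the Stokes problem
\begin{equation}\label{stokes}
-\Delta\mathbf y+\nabla q=\bF,\qquad\Div\mathbf y=\varphi-\overline\varphi,\qquad\mathbf y|_{\partial\Omega}=\mathbf0,\qquad\overline q=0
\end{equation}
has a unique solution, and $\|\mathbf y\|_{W^{2,2}}+\|q\|_H\le C(\|\bF\|_2+\|\varphi\|_H)$. For $\bF=\mathbf0$ one also has $\|\mathbf y\|_{W^{1,2}}\le C\|\varphi\|_2$.

\begin{Lemma}\label{L:stokes}
For each $\varphi\in W^{1,2}(Q)$ there is $\bw\in W^{1,2}(0,T;W_0^{1,2}(\Omega))$ with $\nabla\bw\in W^{1,2}(Q)$ such that
\[
\B:\E(\bw)=\varphi-\overline\varphi,\qquad\|\bw\|_{L^2(Q)}+\|\partial_t\bw\|_{L^2(Q)}+\|\nabla\bw\|_*\le C\|\varphi\|_* .
\]
\end{Lemma}

\begin{proof}
Let $\mathcal R\varphi$ be the solution $\mathbf y$ of \eqref{stokes} with $\bF=\mathbf0$. Let $(\mathbf y_\bF,q_\bF)$ be the solution for a given $\bF$ and $\varphi=0$. Testing each problem with the solution of the other gives $\int_\Omega\bF\cdot\mathcal R\varphi=-\int_\Omega q_\bF\varphi$. Hence $\|\mathcal R\varphi\|_2\le C\|\varphi\|_{H^*}$.

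Put $\bw(t):=\B^{-1}\mathcal R\varphi(t)$. Then $\B:\E(\bw)=\Div(\B\bw)=\varphi-\overline\varphi$, and
\[
\|\bw\|_{W^{2,2}}\le C\|\varphi\|_H,\qquad\|\partial_t\bw\|_2\le C\|\partial_t\varphi\|_{H^*}.
\]
Since $\partial_t\bw$ vanishes on $\partial\Omega$, we have $\int_\Omega\partial_k\partial_t\bw\,\phi=-\int_\Omega\partial_t\bw\,\partial_k\phi$ for every $\phi\in H$. Thus $\|\partial_t\nabla\bw\|_{H^*}\le C\|\partial_t\bw\|_2$.
\end{proof}

\begin{Proposition}\label{P:LlogL}
With $\chi(t):=t(T-t)$, the approximate solutions satisfy
\begin{equation}\label{E4}
\int_Q\chi^2\vt(\ln\vt)_+\le C .
\end{equation}
The families $\vt$ and $\E(\bv)$ are bounded in $L^1(Q)$ and equi-integrable.
\end{Proposition}

\begin{proof}
\emph{Step 1: the entropy production.} Test \eqref{aent} with $\chi\varphi$, where $\varphi\ge0$, and use $\zeta\ge h$:
\begin{equation}\label{testent}
\int_Q\chi h\varphi+\int_Q\eta\,\partial_t(\chi\varphi)\le-\int_Q\chi(\bj\cdot\nabla\varphi+\ell\varphi).
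\end{equation}
For fixed $n$, the functions $h,\eta,\bj,\ell$ lie in $L^2(Q)$. By density, \eqref{testent} holds for all nonnegative $\varphi\in W^{1,2}(Q)$. With \eqref{ell} and \eqref{E2} we get
\begin{equation}\label{Nh}
\N(\chi h)\le C\big(\|\eta\|_{L^2(0,T;H)}+\|\bj\|_{L^2(Q)}+\|\ell\|_{L^{p'}(Q)}\big)\le C .
\end{equation}

\emph{Step 2: the pressure.} Let $\varphi\in W^{1,2}(Q)$ with $\|\varphi\|_*\le1$, and take $\bw$ from Lemma~\ref{L:stokes}. Testing \eqref{amom} with $\chi\bw$ gives
\[
\int_Q\chi\vt\varphi=\int_Q\Big(\chi\vt\overline\varphi-\bv\cdot\partial_t(\chi\bw)-\chi\bff\cdot\bw+\chi\big(\eps\E(\bv)+\Sb+\V(\theta)\E(\bv)\big):\E(\bw)\Big).
\]
By \eqref{E1} and the first part of \eqref{split}, every term on the right is bounded by $C$, except for the contribution of $\V(\theta)\E(\bv)$ on $Q\setminus A$. On that set, the second part of \eqref{split} gives $|\V(\theta)\E(\bv)|\le C(\lambda\vt+\lambda^{-1}h)$ for every $\lambda>0$. We apply \eqref{solid} to the components of $\nabla\bw$ and find
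\[
\int_{Q\setminus A}\chi\,|\V(\theta)\E(\bv)|\,|\E(\bw)|\le C\big(\lambda\N(\chi\vt)+\lambda^{-1}\N(\chi h)\big).
\]
Taking the supremum over $\varphi$ and using \eqref{Nh}, we obtain
\[
\N(\chi\vt)\le C+C\lambda\N(\chi\vt)+C\lambda^{-1},
\]
with $C$ independent of $n$ and $\lambda$. The left side is finite because $\vt\le n$. A small $\lambda$ therefore gives
\begin{equation}\label{Ntheta}
\N(\chi\vt)\le C .
\end{equation}

\emph{Step 3: the heat potential as a test function.} Let $\rho:=\chi\vt\mathbf 1_{\{\theta>1\}}$ and $W:=\mathcal P\rho\ge0$. By Lemma~\ref{L:pot} and \eqref{Ntheta}, $\en W\le C$. The equation for $W$, tested with $\chi\eta$, reads
\[
\int_Q\chi\eta\,\partial_tW=\int_Q\chi^2\vt\eta_+-\int_Q\chi\nabla\eta\cdot\nabla W .
\]
Insert this into \eqref{testent} with $\varphi=W$, and drop the nonnegative term containing $h$:
\[
\int_Q\chi^2\vt\eta_+\le\int_Q\big(\chi(\nabla\eta-\bj)\cdot\nabla W-\chi\ell W-\chi'\eta W\big)\le C\en W\le C .
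\]
Since $\eta_+\ge C_1(\ln\vt)_+$, this proves \eqref{E4}.

\emph{Step 4: equi-integrability.} By \eqref{E4}, the functions $\vt$ are equi-integrable on $(\lambda,T-\lambda)\times\Omega$ for every $\lambda>0$. By \eqref{E1}, their integrals over the rest of $Q$ are at most $C\lambda$. So they are equi-integrable on $Q$. Finally, \eqref{split} and \eqref{E2} give, for every measurable $O\subset Q$,
\[
\int_O|\E(\bv)|\le C|O|^{1/2}+C\Big(\int_O\vt\Big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{The limit $n\to\infty$: temperature and velocity}\label{s54}

We restore the index $n$ and pass to subsequences without relabelling. We use the following form of the Aubin--Lions lemma \cite[Corollary 4]{Si}. If $X\hookrightarrow\hookrightarrow X_0\hookrightarrow X_1$ and $1\le a<\infty$, then a set bounded in $L^a(0,T;X)$, with time derivatives bounded in $L^1(0,T;X_1)$, is precompact in $L^a(0,T;X_0)$. Fix an exponent $r>d$.

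By \eqref{aent}--\eqref{E2}, the functions $\eta(\theta^n)$ are bounded in $L^2(0,T;H)$, and their time derivatives are bounded in $L^1(0,T;(W^{1,r}(\Omega))^*)$. Hence they converge in $L^2(Q)$ and a.e. By \eqref{E3} and Fatou's lemma, $\liminf_n|\ln\theta^n|<\infty$ a.e. The limit therefore lies a.e.\ in the open interval $\eta((0,\infty))$, and it equals $\eta(\theta)$ for some $\theta>0$. With Proposition~\ref{P:LlogL} and Vitali's theorem we conclude that
\begin{equation}\label{convth}
\theta^n\to\theta\ \text{ a.e.},\qquad\vt^n\to\theta\ \text{ in }L^1(Q),\qquad\ln\theta^n\rightharpoonup\ln\theta\ \text{ in }L^2(0,T;H).
\end{equation}

The space of vector fields $\bw\in L^1(\Omega)$ with $\E(\bw)\in L^1(\Omega)$ embeds compactly into $L^1(\Omega)$ \cite{TS}. By \eqref{amom}, $\partial_t\bv^n$ is bounded in $L^1(0,T;(W^{2,r}_0(\Omega))^*)$. Using also \eqref{E1} and the Dunford--Pettis theorem, we obtain
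\begin{equation}\label{convv}
\begin{gathered}
\bv^n\to\bv\ \text{ in }L^1(Q)\text{ and a.e.},\qquad\E(\bv^n)\rightharpoonup\E(\bv)\ \text{ in }L^1(Q),\\
\Sb^n\rightharpoonup\Sb^\infty\ \text{ in }L^2(Q),\qquad\eps_n\E(\bv^n)\to0\ \text{ in }L^2(Q).
\end{gathered}
\end{equation}
Put $\V_\infty(t,x):=\V(x,\theta(t,x))$. The tensors $\V(\theta^n)$ are bounded and converge a.e., and the $\E(\bv^n)$ are equi-integrable. Consequently,
\begin{equation}\label{convV}
(\V(\theta^n)-\V_\infty)\E(\bv^n)\to0\quad\text{in }L^1(Q).
\end{equation}

\subsection{Strong convergence of the stress and the strain rate}\label{s55}

For a sequence $a^n$ we write $\delta a:=a^n-a^k$. Limits in this subsection are taken as $n,k\to\infty$. We fix $q:=3/2$.

We first recall the estimates for constant coefficients. Let $\V_0$ be a constant symmetric tensor with eigenvalues in $[C_1,C_2]$. Let $\bw,\mathbb F,\mathbf r\in L^2(\R^{1+d})$ have compact support, with $\mathbb F$ symmetric, and suppose that $\partial_t\bw-\Div(\V_0\E(\bw))=\Div\mathbb F+\mathbf r$. Duhamel's formula gives
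\begin{equation}\label{rep}
\E(\bw)=\mathcal T\mathbb F+\Gamma*\mathbf r .
\end{equation}
The kernel $\Gamma$ is the symmetric gradient of the fundamental matrix. It vanishes for $t<0$ and satisfies $\|\Gamma(t)\|_{L^1(\R^d)}\le Ct^{-1/2}$. The operator $\mathcal T$ is causal, that is, $\mathcal T\mathbb F$ up to time $t$ depends only on $\mathbb F$ up to time $t$. Its symbol is
\[
\hat{\mathbb F}\mapsto-\sym\Big(\big((i\tau+M(\mathbf y))^{-1}\hat{\mathbb F}\mathbf y\big)\otimes\mathbf y\Big),\qquad M(\mathbf y)\ba:=\big(\V_0\sym(\ba\otimes\mathbf y)\big)\mathbf y,
\]
where $M(\mathbf y)\ge\frac12C_1|\mathbf y|^2$. This symbol is smooth away from the origin and invariant under $(\tau,\mathbf y)\mapsto(\lambda^2\tau,\lambda\mathbf y)$. The Calder\'on--Zygmund theory for mixed homogeneity \cite{FR} gives
\begin{equation}\label{CZ}
\|\mathcal T\mathbb F\|_{L^q}\le C\|\mathbb F\|_{L^q},\qquad|\{|\mathcal T\mathbb F|>\lambda\}|\le\frac C\lambda\|\mathbb F\|_{L^1}\quad(\lambda>0),
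\end{equation}
with $C$ depending only on $d$, $C_1$ and $C_2$.

\begin{Lemma}\label{L:split}
For every $\gamma>0$ there are decompositions $\delta\E(\bv)=\mathbb A^{n,k}+\mathbb M^{n,k}$ such that
\[
\|\mathbb A^{n,k}\|_{L^q(Q_t)}\le C\|\delta\Sb\|_{L^q(Q_t)}\quad\text{for all }t\le T,\qquad\limsup\|\mathbb M^{n,k}\|_{L^1(Q)}\le\gamma ,
\]
where $C$ does not depend on $\gamma$, $n$, $k$ or $t$.
\end{Lemma}

\begin{proof}
Let $\kappa\in(0,1)$. The averages of $\V_\infty$ over the cubes of a fine grid converge to $\V_\infty$ in measure, and the $\E(\bv^n)$ are equi-integrable. We can therefore choose finitely many disjoint open cubes $O_i\subset Q$, open cubes $O_i'\Subset O_i$, and constant symmetric tensors $\V_i$ with eigenvalues in $[C_1,C_2]$, such that
\[
\Big|Q\setminus\bigcup_iO_i'\Big|\le\kappa,\qquad\sup_n\sum_i\int_{O_i}|\V_\infty-\V_i|\,|\E(\bv^n)|\le\kappa .
\]
In $O_i$, the difference of two momentum equations reads
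\[
\partial_t\delta\bv-\Div(\V_i\E(\delta\bv))=\Div(\delta\Sb+\mathbb F_i),\qquad\mathbb F_i:=\delta\big((\V(\theta)-\V_i)\E(\bv)+\eps\E(\bv)-\vt\B\big).
\]
By \eqref{convth}--\eqref{convV}, $\limsup\sum_i\|\mathbb F_i\|_{L^1(O_i)}\le C\kappa$.

Take $\omega_i\in\mathcal C^\infty_c(O_i)$ with $0\le\omega_i\le1$ and $\omega_i=1$ on $O_i'$. The function $\bw_i:=\omega_i\delta\bv$ solves
\[
\partial_t\bw_i-\Div(\V_i\E(\bw_i))=\Div(\omega_i\delta\Sb+\tilde{\mathbb F}_i)+\mathbf r_i\quad\text{in }\R^{1+d},
\]
where
\[
\tilde{\mathbb F}_i:=\omega_i\mathbb F_i-\V_i\sym(\delta\bv\otimes\nabla\omega_i),\qquad\mathbf r_i:=\partial_t\omega_i\,\delta\bv-\big(\V_i\E(\delta\bv)+\delta\Sb+\mathbb F_i\big)\nabla\omega_i .
\]
For fixed $n$ and $k$, all these functions lie in $L^2$. Let $\mathcal T_i$ and $\Gamma_i$ correspond to $\V_i$. Then \eqref{rep} gives
\[
\delta\E(\bv)=\mathcal T_i(\omega_i\delta\Sb)+\mathcal T_i\tilde{\mathbb F}_i+\Gamma_i*\mathbf r_i\quad\text{in }O_i' .
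\]

Define $\mathbb A^{n,k}:=\sum_i\mathbf 1_{O_i}\mathcal T_i(\omega_i\delta\Sb)$ and $\mathbb M^{n,k}:=\delta\E(\bv)-\mathbb A^{n,k}$. The bound for $\mathbb A^{n,k}$ follows from \eqref{CZ}, causality and the disjointness of the cubes.

We turn to $\mathbb M^{n,k}$. Since $\delta\bv\to0$ in $L^1(Q)$, we still have $\limsup\sum_i\|\tilde{\mathbb F}_i\|_{L^1}\le C\kappa$. By \eqref{convth}--\eqref{convV}, the functions $\mathbf r_i$ tend to zero weakly in $L^1$, and they are supported in $O_i$. It follows that $\Gamma_i*\mathbf r_i\to0$ in $L^1(Q)$. Indeed, this holds by dominated convergence for continuous kernels with compact support, and such kernels approximate $\Gamma_i$ in $L^1((0,T)\times\R^d)$. The weak-type bound in \eqref{CZ} now gives
\[
\limsup\big|\{|\mathbb M^{n,k}|>2\sqrt\kappa\}\big|\le\kappa+\frac{C\kappa}{\sqrt\kappa}\le C\sqrt\kappa .
\]
The functions $\delta\E(\bv)$ are equi-integrable, and $\mathbb A^{n,k}$ is bounded in $L^q(Q)$ uniformly in $\kappa$. So the $\mathbb M^{n,k}$ are equi-integrable with a modulus that does not depend on $\kappa$. Hence $\limsup\|\mathbb M^{n,k}\|_{L^1(Q)}\le\gamma$ once $\kappa$ is small enough.
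\end{proof}

\begin{Proposition}\label{P:strong}
We have $\Sb^n\to\Sb^\infty$ in $L^\infty(0,T;L^q(\Omega))$ and $\E(\bv^n)\to\E(\bv)$ in $L^1(Q)$.
\end{Proposition}

\begin{proof}
We first show that
\[
b^{n,k}(x):=\int_0^T|\bG(\theta^n,\bs^k)-\bG(\theta^k,\bs^k)|\dd t
\]
tends to zero in measure on $\Omega$. By \eqref{ssup}, $\sup_t|\bs^k|\le R$ outside a subset of $\Omega$ of measure at most $C/R$. Outside that subset, the integrand is at most $\max_{|\bs|\le R}|\bG(\theta^n,\bs)-\bG(\theta^k,\bs)|$. This function is bounded by \textbf{(A4)} and tends to zero a.e.\ in $Q$ by \eqref{convth}. Since $R$ is arbitrary, the claim follows.

Fix $\gamma\in(0,1)$ and take the decomposition of Lemma~\ref{L:split}. By \eqref{Slip},
\[
|\delta\Sb(t,x)|\le C\int_0^t|\mathbb A^{n,k}|\dd t'+m^{n,k}(x),\qquad m^{n,k}:=C\int_0^T|\mathbb M^{n,k}|\dd t+Cb^{n,k},
\]
and Chebyshev's inequality gives $\limsup|\{m^{n,k}>\sqrt\gamma\}|\le C\sqrt\gamma$.

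We use this pointwise bound only where $m^{n,k}\le\sqrt\gamma$. On the rest of $\Omega$ we use H\"older's inequality and $\|\delta\Sb(t)\|_2\le C$. Since $1-q/2=1/4$, we obtain
\begin{align*}
\|\delta\Sb(t)\|_q^q&\le C\|\mathbb A^{n,k}\|^q_{L^q(Q_t)}+C\gamma^{q/2}+C|\{m^{n,k}>\sqrt\gamma\}|^{1/4}\\
&\le C\int_0^t\|\delta\Sb\|_q^q\dd t'+C\gamma^{q/2}+C|\{m^{n,k}>\sqrt\gamma\}|^{1/4}.
\end{align*}
The constants do not depend on $\gamma$. Gronwall's lemma gives $\limsup\sup_t\|\delta\Sb(t)\|^q_q\le C\gamma^{1/8}$. As $\gamma$ is arbitrary, $\Sb^n$ is a Cauchy sequence in $L^\infty(0,T;L^q(\Omega))$. A second use of Lemma~\ref{L:split} shows that $\limsup\|\delta\E(\bv)\|_{L^1(Q)}\le\gamma$ for every $\gamma>0$.
\end{proof}

\subsection{Limit passage in the equations}\label{s56}

\subsubsection*{Flow rule and momentum equation}

Set $\bu:=\bu_0+\int_0^t\bv$. By Proposition~\ref{P:strong} and \eqref{convth}, we may assume that $\E(\bv^n)\to\E(\bv)$ a.e.\ in $Q$ and that, for a.e.\ $x$,
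\[
\E(\bv^n)(\cdot,x)\to\E(\bv)(\cdot,x)\ \text{ in }L^1(0,T),\qquad\theta^n(\cdot,x)\to\theta(\cdot,x)\ \text{ a.e.\ in }(0,T).
\]
For such $x$, let $(\bs,\bpi)$ be given by Lemma~\ref{L:ode} with the data $\bs_0$, $L\E(\bv)$ and $\theta$. Then (iii) holds by construction. By the same lemma, $\bs^n\to\bs$ uniformly in time and $\bpi^n\to\bpi$ in $L^1(0,T)$. Also $\E(\bu^n)\to\E(\bu)$ uniformly in time. Consequently,
\[
\Sb^\infty=\Phi'(\E(\bu))+L^{\rm T}\bs=\Sb ,
\]
and $\xi^n\to\xi$ in measure on $Q$, hence a.e.\ along a subsequence.

The stress in \eqref{amom} now converges to $\Tb$ in $L^1(Q)$, which proves (ii). Property (i) holds for each $\bv^n$ and passes to the limit. The bounds \eqref{reg1}, \eqref{reg2} and \eqref{LlogL} follow from \eqref{E1}, \eqref{E2}, \eqref{E3}, \eqref{E4} and Fatou's lemma.

\subsubsection*{Entropy and energy inequalities}

Consider \eqref{aren} with $\varphi\ge0$, and drop the nonnegative term containing $|\B||\E(\bv^n)|/n$.

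The functions $\eta_\beta(\theta^n)$ are bounded in $L^2(Q)$ and converge a.e., so they converge in $L^1(Q)$. The initial term converges by dominated convergence. The coefficients $\theta^n\beta(\theta^n)\K(\theta^n)$ and $\vt^n\beta(\theta^n)$ are bounded and converge a.e. They multiply $\nabla\ln\theta^n$, which converges weakly in $L^2(Q)$, and $\E(\bv^n)$, which converges in $L^1(Q)$. Thus the left side of \eqref{aren} tends to the left side of \eqref{went}.

On the right, the vector fields
\[
\big((\theta^n)^2|\beta'(\theta^n)|\,\varphi\,\K(\theta^n)\big)^{1/2}\nabla\ln\theta^n
\]
converge weakly in $L^2(Q)$ to the same expression in $\theta$, and the norm is weakly lower semicontinuous. Fatou's lemma applies to $\beta(\theta^n)\min\{\xi^n,n\}\varphi\ge0$. This proves (iv).

Finally, for a.e.\ $t$ the nonnegative energy densities converge a.e.\ in $\Omega$, and $\bv^n\rightharpoonup\bv$ in $L^2(Q)$. Fatou's lemma applied to \eqref{aen} gives (v). The proof of Theorem~\ref{main} is complete.\qed

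\section{Conclusions}

For viscous solids at small strains with an invertible thermal expansion tensor, global weak solutions exist without any growth of the heat capacity or the conductivity and without weakening the thermal stress. This remains true when the viscosity depends on the temperature and the material is plastic or has a nonconvex stored energy. The temperature cannot concentrate because it is both a pressure and the exponential of a function with bounded entropy production. Once concentration is excluded, the strain rates converge strongly and the nonlinear constitutive laws pass to the limit.

Several questions remain open. We obtain the entropy and energy balances only as inequalities, whereas for the fluid model of \cite{BMPS} the total energy satisfies a local equation. In our setting the energy flux $\Tb\bv$ is not known to be integrable. We make no claim about uniqueness. The proof also uses the invertibility of $\B$, both bounds on the viscosity, and the clamped boundary, and we have not examined whether these assumptions can be removed.

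\end{document}
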